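\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\I{\mathbb{I}}
\def\cR{\mathcal{R}}
\def\ee{\mathbf{e}}
\def\eps{\varepsilon}
\def\dd{\textup{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title{A Short Solution to the Problem of Predicting the Last Zero of a Spectrally Negative L\'evy Process before an Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baurdoux and Pedraza found the stopping time closest in $L^1$ to the last time a spectrally negative L\'evy process is below zero before an independent exponential time. It is the first passage time above a continuous, non-increasing curve, and this curve and the value function form the unique solution of a system of non-linear integral equations. We give a short proof of this result for every spectrally negative L\'evy process. One elementary estimate on the cost of waiting for a short time yields the continuity of the curve, the time at which it reaches zero and the integral equations. Uniqueness follows by comparing the integrands of two solutions. No variational inequality, regularisation or It\^o formula is used. The proof also gives an explicit upper bound for the curve, which we compute in two examples.
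\end{abstract}

\section{Introduction}

Last passage times describe the moment after which a system never returns to a given region. In risk theory, the last time the surplus of an insurer is negative marks its final recovery. For spectrally negative L\'evy processes this time was studied by \citet{CY} and \citet{B09}. In reliability, a last passage time can serve as the failure time of a device whose wear is not monotone (see \citealp{PR}).

Such a time is not a stopping time, so one looks for the stopping time that approximates it best. Optimal prediction problems of this kind have been solved for the maximum of a Brownian motion by \citet{GPS}, for the last zero of a Brownian motion with drift by \citet{DPS}, for transient diffusions by \citet{GH} and for the time of the supremum of a L\'evy process by \citet{BS}.

The last zero of a spectrally negative L\'evy process was treated by \citet{BP20} on an infinite horizon, where a constant level is optimal, and by \citet{BP21} on an exponential horizon. In the second case the level becomes a curve $b$, which ends at the median of the horizon and is characterised, together with the value function $V$, by a system of integral equations. Their proof uses a variational inequality in the sense of distributions and a continuity argument for $b$, both adapted from \citet{LM08}. The equations are derived by regularisation and It\^o's formula for paths of infinite variation, following \citet{LM13}, and from the successive crossings of $b$ for paths of finite variation. Uniqueness takes four further lemmas, based on creeping and the compensation formula.

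The aim of this paper is to prove the same results, namely Theorems 2.3 and 3.9 in the arXiv version of \citet{BP21}, by a shorter route. The main observation is that being forced to wait for a time $\eps$ costs nothing unless the optimal rule would have stopped before $\eps$, and then costs at most $\eps$ (Lemma \ref{lem:key}). Applied just before a supposed jump of $b$, this shows that there is no jump. Applied at level zero, it locates the time at which $b$ vanishes. It also shows that the difference quotients of $V$ along the semigroup are bounded, so that the integral equation follows from dominated convergence, whatever the path variation. For uniqueness, we show that any solution lies below $V$ while its integrand lies above that of $V$. We use no lemma of \citet{BP21}. Their smooth fit property is not part of the two theorems and plays no role here.

Several ingredients have a history. The reduction to optimal stopping is that of \citet{U} and \citet{BP21}. Our estimate is a pointwise bound of Lewy--Stampacchia type; for related bounds see \citet{J}, \citet[Proposition 3.1]{LM13} and, through backward stochastic differential equations, \citet{KR}. Recovering a function as the potential of its difference quotients is a classical device (see \citealp[Chapter II]{BG}). As in \citet{LM08} and \citet{BP21}, a jump of $b$ is excluded because it contradicts the strict positivity of the function $\varphi$ below. The uniqueness proof shortens the method of \citet{P05} and \citet{DPS}. The upper bound for $b$ uses the representation by expected suprema found in \citet{BE} and \citet{CST}.

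Section \ref{sec:pre} lists the standard facts we need and formulates the problem. In Section \ref{sec:sol} we solve the optimal stopping problem and state the main result, Theorem \ref{thm:main}, whose proof is completed in Section \ref{sec:proof}. Section \ref{sec:ex} contains the examples.

\section{Prerequisites and Formulation of the Problem}\label{sec:pre}

Let $X$ be a L\'evy process with no positive jumps and non-monotone paths. It starts from $0$ under $\P$ and from $x$ under $\P_x$. Write $\Pi$ for its L\'evy measure, $\sigma$ for its Gaussian coefficient, $\Phi$ for the right inverse of its Laplace exponent, $\overline X$ and $\underline X$ for its running supremum and infimum, and $\tau_a^+=\inf\{s>0:X_s>a\}$. Stopping times refer to the usual augmentation $(\F_s)$ of the filtration of $X$. Fix $\theta>0$ and let $\ee$ be an exponential time of rate $\theta$, independent of $X$. Put
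\[
m=\frac{\log 2}{\theta},\qquad F(x)=\P(-\underline X_{\ee}\le x).
\]
We use the following facts. The first two can be found in \citet[Chapters 3, 6 and 8]{K}, and the others are Theorem 43.20, Corollary 8.9 and Theorem 27.4 of \citet{S}.

\begin{itemize}
\item[(F1)] The time $\tau_a^+$ equals $\inf\{s\ge0:X_s\ge a\}$ a.s. The variable $\overline X_{\ee}$ is exponential with rate $\Phi(\theta)$, and $X_{\ee}-\overline X_{\ee}$ is independent of it and distributed as $\underline X_{\ee}$ (the Wiener--Hopf factorisation).

\item[(F2)] In terms of scale functions, $F=1+\frac{\theta}{\Phi(\theta)}W^{(\theta)}-Z^{(\theta)}$. This function vanishes on $(-\infty,0)$ and is continuous and strictly increasing on $[0,\infty)$. Indeed, $F(\dd x)=\frac{\theta}{\Phi(\theta)}e^{\Phi(\theta)x}\,\dd\big(e^{-\Phi(\theta)x}W^{(\theta)}(x)\big)$, and the function in brackets is itself a scale function. Moreover, $F(0)=0$ if and only if $X$ has infinite variation.

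\item[(F3)] If $X$ has finite variation, then $X_s=\delta s+\sum_{r\le s}\Delta X_r$ with $\delta>0$, and $X_s/s\to\delta$ a.s.\ as $s\downarrow0$.

\item[(F4)] If $f$ is bounded, continuous and zero in a neighbourhood of $0$, then $\eps^{-1}\E f(X_\eps)\to\int f\,\dd\Pi$ as $\eps\downarrow0$.

\item[(F5)] If $\sigma>0$ or $\Pi$ is infinite, then the law of $X_s$ has no atoms for $s>0$.
\end{itemize}

\begin{lemma}\label{lem:null}
If $c:\R_+\to\R$ is non-increasing, then $\P(X_s=c(s))=0$ for almost every $s$.
\end{lemma}

\begin{proof}
By (F5) we may assume that $\sigma=0$ and $\Pi$ is finite. Then $X$ has countably many jumps and, by (F3), increases strictly between consecutive ones. So $\{s:X_s=c(s)\}$ is countable, and Fubini's theorem applies.
\end{proof}

Let $g=\sup\{s\in[0,\ee]:X_s\le0\}$. The prediction problem is to minimise $\E|g-\tau|$ over all stopping times $\tau$. Define
\[
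G(t,x)=1-2e^{-\theta t}\big(1-F(x)\big),\qquad (t,x)\in\R_+\times\R .
\]
Then $|G|\le1$, and $G\ge0$ for $t\ge m$. The function $G$ is strictly increasing in $t$, non-decreasing in $x$ and strictly increasing in $x\ge0$. For $x<0$ it equals $1-2e^{-\theta t}$.

\begin{lemma}\label{lem:reduction}
For every stopping time $\tau$ we have $\E|g-\tau|=\E g+\E\int_0^\tau G(s,X_s)\,\dd s$.
\end{lemma}

\begin{proof}
Pathwise, $|g-\tau|=g+\int_0^\tau(1-2\I_{\{g>s\}})\,\dd s$. By the Markov property and the lack of memory of $\ee$, we have $\P(g>s\,|\,\F_s)=e^{-\theta s}p(X_s)$, where $p(z)=\P(z+X_r\le0\text{ for some }r\in(0,\ee])$. Since $1-F(z)\le p(z)\le1-F(z-)$, we have $p=1-F$ away from $0$. By Lemma \ref{lem:null}, $\P(X_s=0)=0$ for almost every $s$. The claim follows from Fubini's theorem.
\end{proof}

We are thus led to the optimal stopping problem
\begin{equation}\label{eq:V}
V(t,x)=\inf_\tau\E\int_0^\tau G(t+s,x+X_s)\,\dd s,\qquad (t,x)\in\R_+\times\R .
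\end{equation}
Let $H(x)=\E F(x+\underline X_{\ee})$ be the convolution of the distribution function $F$ with itself. For $t\in[0,m)$ define the finite, non-negative quantiles
\[
h(t)=\inf\{x:F(x)\ge1-\tfrac12e^{\theta t}\},\qquad u(t)=\inf\{x:H(x)\ge1-\tfrac12e^{\theta t}\}.
\]
Note that, for $t<m$, we have $G(t,x)\ge0$ if and only if $x\ge h(t)$.

\begin{thm}\label{thm:opt}
There is a continuous, non-increasing function $b:[0,m]\to\R_+$, with $b(m)=0$ and $h\le b\le u$ on $[0,m)$, such that for $t\le m$ and $x\in\R$ the infimum in \eqref{eq:V} is attained by
\begin{equation}\label{eq:tau}
\tau_{t,x}=\inf\{s\in[0,m-t]:x+X_s\ge b(t+s)\},\qquad \inf\emptyset=m-t .
\end{equation}
In particular, $\tau_{0,0}$ minimises $\E|g-\tau|$, and the minimum is $\E g+V(0,0)$. The function $b$ is uniquely characterised by Theorem \ref{thm:main}.
\end{thm}

The proof is given in the next section.

\section{Solution to the optimal stopping problem}\label{sec:sol}

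Write $P_sf(t,x)=\E f(t+s,x+X_s)$ for the space-time semigroup, and let $G_\eps=\eps^{-1}\int_0^\eps P_sG\,\dd s$. For every $x$ we have $F(x+X_s)\to F(x)$ a.s.\ as $s\downarrow0$. Indeed, $F$ can be discontinuous only at $0$ and only when $X$ has finite variation, and in that case $X_s>0$ for small $s>0$ by (F3). Consequently
\begin{equation}\label{eq:Geps}
G_\eps(t,x)\to G(t,x)\quad\text{as }\eps\downarrow0,\qquad\text{for all }(t,x).
\end{equation}

\begin{lemma}\label{lem:basic}
We have $-m\le V\le0$, and $V(t,x)=0$ for $t\ge m$. Moreover, for $t\le t'$ and $x\le x'$,
\begin{equation}\label{eq:lip}
0\le V(t',x')-V(t,x)\le2(t'-t)+\frac{2\Phi(\theta)}{\theta}(x'-x).
\end{equation}
\end{lemma}

\begin{proof}
Since $G\ge0$ after time $m$, it suffices to take $\tau\le(m-t)^+$ in \eqref{eq:V}. With $|G|\le1$ and the choice $\tau=0$, this gives the first two claims. Next,
\[
0\le G(t'+s,x'+X_s)-G(t+s,x+X_s)\le2e^{-\theta s}\big[\theta(t'-t)+F(x'+X_s)-F(x+X_s)\big].
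\]
Integrating over $s>0$, we obtain
\[
0\le V(t',x')-V(t,x)\le2(t'-t)+\frac2\theta\,\E\big[F(x'+X_{\ee})-F(x+X_{\ee})\big].
\]
By (F1), $X_{\ee}$ has a density bounded by $\Phi(\theta)$. Since $\int[F(x'+z)-F(x+z)]\,\dd z=x'-x$, the bound \eqref{eq:lip} follows.
\end{proof}

\begin{lemma}\label{lem:bounds}
Let $t<m$. Then $V(t,x)<0$ for $x<h(t)$, and $V(t,x)=0$ for $x\ge u(t)$.
\end{lemma}

\begin{proof}
If $x<h(t)$, then $V(t,x)\le\eps G_\eps(t,x)<0$ for small $\eps$, by \eqref{eq:Geps}.

Now let $x\ge u(t)$. The function $Q(z)=\E G(t,z+\underline X_{\ee})=1-2e^{-\theta t}(1-H(z))$ is non-decreasing, and $Q(x)\ge0$. By (F1), $\E G(t,z+X_{\ee})=\E Q(z+\overline X_{\ee})$ for every $z$. For a bounded stopping time $\tau$, the strong Markov property and the lack of memory of $\ee$ therefore give
\[
\E[G(t,x+X_{\ee});\,\ee>\tau]=\E\Big[Q\Big(x+\sup_{\tau\le s\le\ee}X_s\Big);\,\ee>\tau\Big]\le\E[Q(x+\overline X_{\ee});\,\ee>\tau].
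\]
Subtract this from $\E G(t,x+X_{\ee})=\E Q(x+\overline X_{\ee})$. Since $G(t+s,z)\ge e^{-\theta s}G(t,z)$, we get
\[
\theta\,\E\int_0^\tau G(t+s,x+X_s)\,\dd s\ge\E[G(t,x+X_{\ee});\,\ee\le\tau]\ge\E[Q(x+\overline X_{\ee});\,\ee\le\tau]\ge0 .
\]
Hence $V(t,x)=0$.
\end{proof}

Define
\[
b(t)=\inf\{x\ge0:V(t,x)=0\},\qquad t\ge0 .
\]
By the last two lemmas, $b$ is non-increasing, $h\le b\le u$ on $[0,m)$ and $b=0$ on $[m,\infty)$. For $t<m$ we have $V(t,x)=0$ if and only if $x\ge b(t)$. So the time $\tau_{t,x}$ in \eqref{eq:tau} is the first $s$ at which $V(t+s,x+X_s)=0$.

Problem \eqref{eq:V} has a finite horizon, a bounded running cost and a continuous value function. The general theory of optimal stopping (see \citealp[Theorems 2.2 and 2.4 and Corollary 2.9]{PS}) then states that
\[
Y_s=V(t+s,x+X_s)+\int_0^sG(t+r,x+X_r)\,\dd r
\]
is a right-continuous submartingale and that $Y_{s\wedge\tau_{t,x}}$ is a martingale. In particular, $\tau_{t,x}$ is optimal.

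The rest of the argument rests on the cost, per unit time, of being forced to wait until $\eps$:
\[
A_\eps=G_\eps+\frac{P_\eps V-V}{\eps}.
\]
We also write
\[
\Pi V(t,x)=\int_{(-\infty,0)}V(t,x+y)\,\Pi(\dd y)\in[-\infty,0],\qquad\varphi=G+\Pi V .
\]

\begin{lemma}\label{lem:key}
Let $t\in[0,m]$. For all $x\in\R$ and $\eps>0$,
\begin{equation}\label{eq:key}
0\le A_\eps(t,x)\le\P(\tau_{t,x}<\eps).
\end{equation}
As $\eps\downarrow0$, we have $A_\eps(t,x)\to0$ if $t<m$ and $x<b(t)$, and $A_\eps(t,x)\to\varphi(t,x)$ if $x>b(t)$. Moreover, $\varphi(t,x)>0$ for $x>b(t)$, and $\varphi(t,b(t))\ge0$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_{t,x}$. We have $\eps A_\eps(t,x)=\E[Y_\eps-Y_0]\ge0$, and this expectation equals $\E[Y_\eps-Y_{\eps\wedge\tau}]$. On $\{\tau<\eps\}$ we have $V(t+\tau,x+X_\tau)=0$, so
\[
Y_\eps-Y_\tau=V(t+\eps,x+X_\eps)+\int_\tau^\eps G(t+r,x+X_r)\,\dd r\le\eps .
\]
This proves \eqref{eq:key}. If $t<m$ and $x<b(t)$, then $V(t,x)<0$. So $\tau>0$ a.s.\ by continuity of $V$, and $A_\eps(t,x)\to0$.

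Let $x>b(t)$. The function $y\mapsto V(t,x+y)$ is bounded, continuous and zero near $0$. By (F4),
\begin{equation}\label{eq:jump}
\eps^{-1}\E V(t,x+X_\eps)\to\Pi V(t,x)>-\infty .
\end{equation}
Both $V(t,\cdot)$ and $V(t+\eps,\cdot)$ vanish on $[b(t),\infty)$, so \eqref{eq:lip} gives
\[
0\le P_\eps V(t,x)-\E V(t,x+X_\eps)\le2\eps\,\P(x+X_\eps<b(t))=o(\eps).
\]
With \eqref{eq:Geps} and $V(t,x)=0$, this shows that $A_\eps(t,x)\to\varphi(t,x)$. Thus $\varphi(t,\cdot)\ge0$ on $(b(t),\infty)$. It is strictly increasing there, because $G(t,\cdot)$ is, and so it is strictly positive. Finally, $\varphi(t,b(t))\ge0$ follows on letting $x\downarrow b(t)$, by monotone convergence and the right-continuity of $F$.
\end{proof}

\begin{lemma}\label{lem:cont}
The function $b$ is continuous on $[0,m]$.
\end{lemma}

\begin{proof}
By continuity of $V$ we have $V(t,b(t+))=\lim_{s\downarrow t}V(s,b(s))=0$. Hence $b(t)\le b(t+)$, and $b$ is right-continuous.

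Suppose that $b(t)<x<b(t-)$ for some $t\in(0,m]$. Since $b\ge b(t-)$ on $[0,t)$, the estimate \eqref{eq:key} gives
\[
A_\eps(t-\eps,x)\le\P\big(x+\overline X_\eps\ge b(t-)\big)\to0 .
\]
On the other hand, $V(t-\eps,x)\le0$ and $G$ is Lipschitz in time, uniformly in space. So \eqref{eq:Geps} and \eqref{eq:jump} give
\[
A_\eps(t-\eps,x)\ge G_\eps(t-\eps,x)+\eps^{-1}\E V(t,x+X_\eps)\to\varphi(t,x)>0,
\]
a contradiction.
\end{proof}

This proves Theorem \ref{thm:opt}, apart from the characterisation of $b$. We next find the time at which $b$ reaches zero. For $t\le m$, the value of stopping at the first passage above zero is
\begin{align*}
V_B(t,x)&=\E_x\int_0^{\tau_0^+\wedge(m-t)}\big(1-2e^{-\theta(t+s)}\big)\,\dd s\\
&=\E_x\big(\tau_0^+\wedge(m-t)\big)-\frac2\theta e^{-\theta t}\Big[1-\E_x\big(e^{-\theta(\tau_0^+\wedge(m-t))}\big)\Big].
\end{align*}
It equals $-\E_x\int_0^{\tau_0^+}(2e^{-\theta(t+s)}-1)^+\dd s$, so it is non-positive and non-decreasing in $t$. Put
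\begin{equation}\label{eq:tb}
\chi(t)=G(t,0)+\int_{(-\infty,0)}V_B(t,y)\,\Pi(\dd y),\qquad t_b=\inf\{t\in[0,m]:\chi(t)\ge0\}.
\end{equation}
Here $\chi$ may take the value $-\infty$. The set is not empty, since $\chi(m)=F(0)$.

\begin{lemma}\label{lem:tb}
We have $b>0$ on $[0,t_b)$. For $t\in[t_b,m]$ we have $b(t)=0$ and $V(t,\cdot)=V_B(t,\cdot)$.
\end{lemma}

\begin{proof}
If $b(t)=0$, then $b=0$ on $[t,m]$, and the optimality of \eqref{eq:tau} gives $V(t,\cdot)=V_B(t,\cdot)$. Hence $\chi(t)=\varphi(t,0)\ge0$, and so $t\ge t_b$. It remains to show that
\begin{equation}\label{eq:claim}
b(t)>0\quad\Longrightarrow\quad\chi(t)\le0 .
\end{equation}
Indeed, $\chi>0$ on $(t_b,m]$ because $G(\cdot,0)$ is strictly increasing. So \eqref{eq:claim} gives $b=0$ on $(t_b,m]$, and $b(t_b)=0$ follows from continuity and $b(m)=0$.

Let $b(t)>0$, so that $t<m$. If $X$ has infinite variation, then $\chi(t)\le G(t,0)=1-2e^{-\theta t}<0$. Suppose that $X$ has finite variation. We first note that
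\begin{equation}\label{eq:super}
V(t,x+y)\ge V(t,x)+V_B(t,y)\qquad\text{for }x,y\le0 .
\end{equation}
To see this, let $\rho=\tau^+_{-y}\wedge(m-t)$. Before $\rho$ the process $x+y+X$ is negative, so $\rho\le\tau_{t,x+y}$. By optional stopping,
\[
V(t,x+y)=V_B(t,y)+\E V(t+\rho,x+y+X_\rho).
\]
Either $t+\rho=m$ or $x+y+X_\rho\ge x$. In both cases $V(t+\rho,x+y+X_\rho)\ge V(t,x)$, which proves \eqref{eq:super}.

Now apply \eqref{eq:super} to the jumps of $X$ on $[0,\eps]$, one at a time in any order, and pass to the limit using the continuity of $V$. By (F3) and monotonicity,
\[
V(t+\eps,X_\eps)\ge V\Big(t,\sum_{s\le\eps}\Delta X_s\Big)\ge V(t,0)+\sum_{s\le\eps}V_B(t,\Delta X_s).
\]
The jumps form a Poisson point process with intensity $\Pi$, so taking expectations gives
\[
A_\eps(t,0)\ge G_\eps(t,0)+\int_{(-\infty,0)}V_B(t,y)\,\Pi(\dd y).
\]
As $\eps\downarrow0$, the left-hand side tends to $0$ by Lemma \ref{lem:key} and the right-hand side tends to $\chi(t)$.
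\end{proof}

We can now state the main result, which is Theorem 3.9 of \citet{BP21}.

\begin{thm}\label{thm:main}
Let $X$ be any spectrally negative L\'evy process and let $t_b$ be given by \eqref{eq:tb}. For $t\in[0,t_b)$ and $x\in\R$,
\begin{align}
V(t,x)&=\E_x\int_0^{m-t}G(t+r,X_r)\I_{\{X_r<b(t+r)\}}\,\dd r\nonumber\\
&\quad-\E_x\int_0^{m-t}\int_{(-\infty,\,b(t+r)-X_r)}V(t+r,X_r+y)\,\Pi(\dd y)\,\I_{\{X_r>b(t+r)\}}\,\dd r,\label{eq:eqV}
\end{align}
and $b(t)$ solves
\begin{align}
0&=\E_{b(t)}\int_0^{m-t}G(t+r,X_r)\I_{\{X_r<b(t+r)\}}\,\dd r\nonumber\\
&\quad-\E_{b(t)}\int_0^{m-t}\int_{(-\infty,\,b(t+r)-X_r)}V(t+r,X_r+y)\,\Pi(\dd y)\,\I_{\{X_r>b(t+r)\}}\,\dd r.\label{eq:eqb}
\end{align}
For $t\in[t_b,m)$ and $x\in\R$,
\begin{equation}\label{eq:after}
b(t)=0\qquad\text{and}\qquad V(t,x)=V_B(t,x).
\end{equation}
The pair $(V,b)$ is the unique solution of \eqref{eq:eqV}--\eqref{eq:after} among the continuous functions on $[0,m)\times\R$ and $[0,m)$, respectively, that satisfy $V\le0$, $b\ge h$ and
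\begin{equation}\label{eq:class}
\int_{(-\infty,0)}V(t,x+y)\,\Pi(\dd y)+G(t,x)\ge0\qquad\text{for }t\in[0,t_b),\ x\ge b(t).
\end{equation}
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Lemmas \ref{lem:basic}--\ref{lem:tb} show that $(V,b)$ belongs to the stated class and satisfies \eqref{eq:after}. For a bounded Borel function $f$ on $[0,m)\times\R$ and $t\le m$, put
\[
\cR f(t,x)=\int_0^{m-t}P_sf(t,x)\,\dd s .
\]
Define
\[
k(t,x)=G(t,x)\I_{\{x<b(t)\}}-\Pi V(t,x)\I_{\{x>b(t)\}} .
\]
Then $|k|\le1$, because $0\le-\Pi V\le G$ above $b$. Since $V$ vanishes on and above $b$, equation \eqref{eq:eqV} reads $V=\cR k$, and \eqref{eq:eqb} is its special case $x=b(t)$.

\begin{lemma}\label{lem:eq}
We have $V=\cR k$ on $[0,m)\times\R$.
\end{lemma}

\begin{proof}
Let $k_\eps=(V-P_\eps V)/\eps=G_\eps-A_\eps$. By the semigroup property, and because $V=0$ from time $m$ onwards,
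\[
\cR k_\eps(t,x)=\frac1\eps\int_0^{m-t}\big(P_sV-P_{s+\eps}V\big)(t,x)\,\dd s=\frac1\eps\int_0^\eps P_sV(t,x)\,\dd s\to V(t,x).
\]
By Lemma \ref{lem:key} and \eqref{eq:Geps}, we have $|k_\eps|\le2$, and $k_\eps\to k$ off the graph of $b$. By Lemma \ref{lem:null}, $\P(x+X_s=b(t+s))=0$ for almost every $s$. Dominated convergence gives $\cR k_\eps(t,x)\to\cR k(t,x)$.
\end{proof}

It remains to prove uniqueness, which holds in a slightly larger class. Let $U\le0$ be a Borel function on $[0,m)\times\R$ and let $c\ge h$ be continuous on $[0,m)$. For $x>c(t)$ put
\[
J(t,x)=\int_{(-\infty,\,c(t)-x)}U(t,x+y)\,\Pi(\dd y).
\]
Since $U\le0$, condition \eqref{eq:class} for the pair $(U,c)$ implies that
\begin{equation}\label{eq:weak}
J(t,x)+G(t,x)\ge0\qquad\text{for }t\in[0,t_b),\ x>c(t).
\end{equation}

\begin{lemma}\label{lem:unique}
If $(U,c)$ solves \eqref{eq:eqV}--\eqref{eq:after} and satisfies \eqref{eq:weak}, then $c=b$ and $U=V$.
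\end{lemma}

\begin{proof}
Put $\ell=G\I_{\{x<c(t)\}}-J\I_{\{x>c(t)\}}$ and $U(m,\cdot)=0$. For $t\ge t_b$, the pairs $(U,c)$ and $(V,b)$ coincide by \eqref{eq:after}, and so do $\ell$ and $k$. Hence the hypotheses, together with Lemmas \ref{lem:key} and \ref{lem:eq}, give for all $t<m$
\[
U=\cR\ell,\qquad U(t,c(t))=0,\qquad |\ell|\le1,\qquad\ell\le G .
\]
The last inequality holds above $c$ by \eqref{eq:weak}, and on the graph of $c$ because $c\ge h$.

We first compare the functions. For a stopping time $\tau\le m-t$, the strong Markov property gives
\[
U(t,x)=\E\Big[\int_0^\tau\ell(t+s,x+X_s)\,\dd s+U(t+\tau,x+X_\tau)\Big]\le\E\int_0^\tau G(t+s,x+X_s)\,\dd s .
\]
Therefore $U\le V$. In particular $V(t,c(t))=0$, that is, $c\ge b$.

We now compare the integrands. Since $U\le V$ and $V$ vanishes on and above $c$, we have $J\le\Pi V$ above $c$. Thus
\[
(\ell-k)(t,x)=
\begin{cases}
0, & x<b(t),\\
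\varphi(t,x)>0, & b(t)<x<c(t),\\
\Pi V(t,x)-J(t,x)\ge0, & x>c(t).
\end{cases}
\]
The two graphs have planar Lebesgue measure zero. Integrate the identity $U-V=\cR(\ell-k)$ over $x$ at time $0$. By Tonelli's theorem and the translation invariance of Lebesgue measure,
\[
0\ge\int_\R(U-V)(0,x)\,\dd x=\int_0^m\!\!\int_\R(\ell-k)(s,z)\,\dd z\,\dd s\ge\int_0^m\!\!\int_{b(s)}^{c(s)}\varphi(s,z)\,\dd z\,\dd s .
\]
Hence $c=b$ almost everywhere, and so everywhere by continuity. Both $\ell$ and $k$ vanish on the common graph, so $\ell\ge k$ at every point. Thus $U=\cR\ell\ge\cR k=V$, and $U=V$.
\end{proof}

This completes the proofs of Theorems \ref{thm:opt} and \ref{thm:main}.

\section{Examples}\label{sec:ex}

Numerical solutions of the equations can be found in \citet[Section 4]{BP21}. Here we illustrate the bounds $h\le b\le u$. The upper bound is the analogue of the optimal level for the infinite horizon, which \citet{BP20} identified as the median of the self-convolution of the law of $-\underline X_\infty$.

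\subsection{Brownian motion with drift}

Let $X_t=\mu t+\sigma B_t$ with $\sigma>0$, and put $\gamma=(\sqrt{\mu^2+2\sigma^2\theta}+\mu)/\sigma^2$. For $x\ge0$ we have $F(x)=1-e^{-\gamma x}$ and $H(x)=1-(1+\gamma x)e^{-\gamma x}$. Hence $t_b=m$ and
\[
\gamma b(t)-\log\big(1+\gamma b(t)\big)\le\theta(m-t)\le\gamma b(t),\qquad t\in[0,m].
\]

\subsection{Processes of finite variation}

Let $X$ have finite variation and drift $\delta$. Then $W^{(\theta)}(0)=1/\delta$, so $p=F(0)=\theta/(\delta\Phi(\theta))\in(0,1)$ and $H(0)=p^2$. Finding the times at which $h$ and $u$ vanish, we obtain
\[
\Big(m+\frac1\theta\log(1-p)\Big)^+\le t_b\le\Big(m+\frac1\theta\log(1-p^2)\Big)^+<m .
\]
In particular, if $p^2\ge1/2$ then $b\equiv0$, and it is optimal to stop as soon as the process is non-negative.

\end{document}
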